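\documentclass[12pt]{amsproc}
\usepackage{amssymb,mathrsfs}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remarks}[teor]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathscr U}
\newcommand{\e}{\varepsilon}
\newcommand{\ptp}{\mathbin{\widehat\otimes_\pi}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sid}{sid}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Banach spaces of every finite homological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every positive integer is the projective dimension and the flat dimension of a separable Banach space, and the injective dimension of its dual. This determines the range of the homological dimensions introduced by Wodzicki, for which the values on record were $0$, $1$ and $\infty$. We also obtain the following results. (i) The possible pairs formed by the flat and the projective dimension are listed completely. (ii) Some subspaces of $\ell_1$ satisfy Grothendieck's theorem without being $\mathscr L_1$-spaces. (iii) There are ultrapowers of every finite separably injective dimension.
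\end{abstract}

\maketitle

\section{Introduction}

Every Banach space is a quotient of some $\ell_1(\Gamma)$ and a subspace of some $\ell_\infty(\Gamma)$. Repeating these operations produces projective and injective resolutions. Their shortest lengths are the projective dimension $\pd X$ and the injective dimension $\id X$ of the space $X$, while resolutions by $\mathscr L_1$-spaces give the flat dimension $\fd X$. Wodzicki \cite{wod} brought these invariants into Banach space theory and raised the problem of the values they can take. They have been computed in very few cases; see \cite{ccg} and the recent discussion in \cite{lhs}. Definitions are collected in Section~\ref{pre}.

To the best of our knowledge, three values had been found so far:
\begin{itemize}
\item[(a)] The value $0$, taken by projective spaces, injective spaces and $\mathscr L_1$-spaces, respectively.
\item[(b)] The value $\infty$. One has $\pd L_1=\infty$ (Wodzicki \cite{wod}), and all three dimensions of $\ell_2$ are infinite (Cabello S\'anchez, Castillo and Garc\'\i a \cite{ccg}).
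\item[(c)] The value $1$. Bourgain's uncomplemented copy of $\ell_1$ in $\ell_1$ \cite{bour} gives a quotient $X$ with $\pd X=\fd X=\id X^*=1$; see \cite[Section 4]{ccg}.
\end{itemize}
Bourgain's example cannot simply be spliced with itself. To reach projective dimension $2$ one needs an uncomplemented copy of $\ell_1$ in $\ell_1$ whose quotient embeds again into $\ell_1$, and each further step asks for one more embedding. We prove that all these steps can be taken:
\begin{itemize}
\item[$\bigstar$] For every $n\geq1$ there is a separable Banach space $X_n$ such that $\pd X_n=\fd X_n=\id X_n^*=n$.
\end{itemize}

A related phenomenon appears in the paper \cite{ultra} of Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno. An infinite dimensional ultraproduct of type $\mathscr L_\infty$ passes every separable test of injectivity, and yet it is never injective. In the same vein, those authors consider nontrivial exact sequences which split after taking ultrapowers. A similar gap occurs in finite dimensions: an exact sequence may look split, with an absolute constant, to a test space fixed in advance, while being as far from split as we wish. Our main step is to use as test space the cokernel of the resolution built so far. The resolution can then be made one step longer, with constants that do not depend on that cokernel.

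Section~\ref{almost} produces the required sequences from expander graphs and describes their ultraproducts. Section~\ref{res} contains the lengthening procedure and the proof of $\bigstar$ (Theorem~\ref{main}). That proof works with the finite dimensional factors rather than with their ultraproduct, since the constants have to be tracked. Section~\ref{open} gives applications to Grothendieck's theorem and to ultrapowers, and ends with two questions.

\section{Preliminaries}\label{pre}

\subsection{Homological dimensions}\label{dim}
All spaces are real. For the elementary properties of exact sequences and of the functors $\Ext^n$ we refer to \cite{cc,ccg}.

The dimension $\pd X$ is the least $n$ for which there is an exact sequence
$$
0\to P_n\to\cdots\to P_0\to X\to0
$$
with all $P_j$ projective, and it is $\infty$ if there is none. Allowing the $P_j$ to be $\mathscr L_1$-spaces defines $\fd X$. Similarly, $\id Y$ is the least $n$ for which there is an exact sequence $0\to Y\to I^0\to\cdots\to I^n\to0$ with all $I^j$ injective.

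A space $I$ is separably injective if $I$-valued operators extend from any subspace of a separable space to that space. Equivalently, $\Ext^1(S,I)=0$ for all separable $S$. In that case $\Ext^j(S,I)=0$ for all $j\geq1$, since $S$ has a projective resolution by separable spaces. Sobczyk's theorem says that $c_0$ is separably injective. Allowing the $I^j$ above to be separably injective defines the separably injective dimension $\sid Y$.

The long exact sequences for $\Ext$ give the usual dimension shifting principle. If
$$
0\to Y\to I^0\to\cdots\to I^{n-1}\to Z\to0
$$
is exact and the $I^j$ are injective, then $\id Y\leq n$ if and only if $Z$ is injective. (For $n=0$, read $Z=Y$.) The same holds for $\sid$ with separably injective spaces, and dually for $\pd$.

A space is an $\mathscr L_1$-space exactly when its dual is injective, and an $\mathscr L_\infty$-space exactly when its bidual is injective \cite{lr}. Dualizing resolutions therefore gives Wodzicki's relations
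\begin{equation}\label{rel}
\id X^*=\fd X\leq\pd X.
\end{equation}

\subsection{Ultraproducts}
We write $[X_k]_\U$ for an ultraproduct and $X_\U$ for an ultrapower. The ultrafilter $\U$ is always countably incomplete. Ultrapowers preserve exact sequences, ultraproducts of $C(K)$-spaces are $C(K)$-spaces, and $X$ is an $\mathscr L_\infty$-space if and only if $X_\U$ is; see \cite{ultra}. We also need the following result.
\begin{itemize}
\item[(U)] An ultraproduct is separably injective if and only if it is an $\mathscr L_\infty$-space.
\end{itemize}
The substantial implication is \cite[Theorem 4.10]{sep}, which is discussed in \cite[Section 3]{ultra}. The other holds because all separably injective spaces are $\mathscr L_\infty$-spaces \cite{sep}.

\subsection{Vector valued functions on graphs}\label{graphs}
By a finite $L_1$-space we mean a space $P=L_1(\Omega)$, where $\Omega$ is a finite set carrying positive weights. For a Banach space $W$ we put
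$$
P(W)=L_1(\Omega;W)=P\ptp W.
$$
An operator between finite $L_1$-spaces acts on $W$-valued functions with no increase in norm, and an operator $W\to W'$ acts pointwise. These two actions commute. We denote both by the symbol of the original operator.

Let $G$ be a finite regular graph, with vertex set $V$ and set of oriented edges $E$. Both sets carry the uniform probability, and $\E$ denotes the mean over $V$. Consider the finite $L_1$-spaces
$$
A=L_1(V),\qquad B=L_1(E)\oplus_1\R,
$$
and the operator $T:A\to B$ given by
$$
Tf=(\nabla f,\E f),\qquad \nabla f(x,y)=f(x)-f(y).
$$
Note that $\|T\|\leq3$.

Let $Mf(x)$ be the average of $f$ over the neighbours of $x$, and let $\lambda(G)$ be the norm of $M$ on the mean zero functions in $L_2(V)$. We use the existence of expanders in the following form \cite{lps}: for each $\lambda>0$ there is $d$ such that there exist arbitrarily large connected $d$-regular graphs with $\lambda(G)\leq\lambda$.

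\section{Sequences that look split}\label{almost}

We first need a vector valued Poincar\'e inequality with an absolute constant. The passage from exponent $2$ to exponent $1$ is a case of Matou\v sek's extrapolation \cite{mat}, whose Banach valued form is known from \cite{cheng,ls}. We include a proof.

\begin{lema}\label{poinc}
Suppose that $W$ has a Hilbertian norm $|\cdot|$ with $|w|\leq\|w\|\leq D|w|$, and that $\lambda(G)\leq1/(2D)$. Then $\|f\|\leq48\|Tf\|$ for every $f\in A(W)$.
\end{lema}

\begin{proof}
Define $m:W\to W$ by $m(u)=u/\sqrt{\|u\|}$ and $m(0)=0$. We claim that
\begin{equation}\label{mazur}
\|m(u)-m(v)\|^2\leq6\|u-v\|.
\end{equation}
This is clear if $u$ or $v$ is zero. Otherwise, assume that $a=\|u\|\geq b=\|v\|$ and put $t=\|u-v\|$. Since $a-b\leq t\leq2a$,
$$
\|m(u)-m(v)\|\leq\frac{t}{\sqrt a}+\frac{\sqrt b}{\sqrt a}\,(\sqrt a-\sqrt b)\leq\sqrt{2t}+\sqrt t,
$$
which gives \eqref{mazur}.

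Fix a nonzero $f\in A(W)$, and let $W_0$ be the finite dimensional space spanned by its values. We show that the continuous map $\Phi(w)=\E\,m(f-w)$ has a zero in $W_0$. Take $R>6\max_x\|f(x)\|$. As $m$ is odd, \eqref{mazur} yields
$$
\|\Phi(w)+m(w)\|<\sqrt R\qquad(w\in W_0).
$$
If $\Phi$ had no zero, Brouwer's theorem would give a fixed point of $w\mapsto R\Phi(w)/\|\Phi(w)\|$ in the ball of radius $R$. At that point $\|w\|=R$, and $\Phi(w)$ is a positive multiple of $m(w)$. Then $\|\Phi(w)+m(w)\|\geq\sqrt R$, a contradiction.

Choose $w$ so that $g=m(f-w)$ has mean zero. Comparing with the Hilbertian norm, we get $\|Mg\|_2\leq D\lambda(G)\|g\|_2\leq\frac12\|g\|_2$ in $L_2(V;W)$. By Jensen's inequality and \eqref{mazur},
$$
\E\|f-w\|=\|g\|_2^2\leq4\|g-Mg\|_2^2\leq4\|\nabla g\|_2^2\leq24\|\nabla f\|_1.
$$
Finally, $\|w\|\leq\E\|f-w\|+\|\E f\|$, and so
$$
\|f\|\leq2\,\E\|f-w\|+\|\E f\|\leq48\|Tf\|.\qedhere
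$$
\end{proof}

If $T$ had a left inverse of norm $C$, then $\|f\|\leq C\|Tf\|$ would hold for functions with values in any Banach space. The next result separates the test space $W$ from the remaining ones.

\begin{prop}\label{gap}
Let $W$ be isomorphic to a Hilbert space and let $\e>0$. There is a graph such that:
\begin{itemize}
\item[(i)] $\|f\|\leq48\|Tf\|$ for every $f\in A(W)$;
\item[(ii)] some $F\in A(\ell_\infty(V))$ satisfies $\|F\|=1$ and $\|TF\|\leq\e$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a degree $d$ for which arbitrarily large graphs satisfy the hypothesis of Lemma~\ref{poinc}, and fix an integer $r\geq2/\e$. A ball of radius $r$ has at most $(d+1)^r$ vertices. We may thus take the graph so large that all such balls have measure at most $\e/2$. Put
$$
F(x)(v)=\max\{0,\,1-\dist(x,v)/r\}.
$$
Then $\|F(x)\|_\infty=1$ for every $x$, while $\|F(x)-F(y)\|_\infty\leq1/r$ on every edge and $\|\E F\|_\infty\leq\e/2$.
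\end{proof}

The following consequence makes the connection with \cite{ultra} explicit. For each $k$, take $T_k:A_k\to B_k$ from a graph with $\lambda(G_k)\leq1/(2k)$ which satisfies (ii) with $\e=1/k$. Let $N_k=\ker T_k^*$, and let $\U$ be a free ultrafilter on $\N$.

\begin{coro}\label{ultragap}
Every linear right inverse of $T_k^*$ has norm at least $k$. Nevertheless, $[N_k]_\U$ is separably injective, and every operator from a separable space into $[A_k^*]_\U$ lifts through $[T_k^*]_\U$.
\end{coro}

\begin{proof}
The first assertion follows from (ii) by taking adjoints. By Lemma~\ref{poinc} with $W=\R$, the maps $T_k^*$ are uniformly open, so
$$
0\to[N_k]_\U\to[B_k^*]_\U\to[A_k^*]_\U\to0
$$
is exact.

Let $W$ be a finite dimensional subspace of $[A_k^*]_\U$. Its inclusion is represented by operators $u_k:W\to A_k^*$ with $\lim_\U\|u_k\|\leq1$. Such operators are the functionals on $A_k(W)$. For large $k$, Lemma~\ref{poinc} and the Hahn--Banach theorem lift $u_k$ through $T_k^*$ with norm at most $48\|u_k\|$. Thus the sequence splits locally, and its bidual splits \cite{kal}. Since $[B_k^*]_\U$ is a $C(K)$-space, $[N_k]_\U$ is an $\mathscr L_\infty$-space. By (U) it is separably injective, which also gives the lifting property.
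\end{proof}

\section{Resolutions of prescribed length}\label{res}

By a complex of length $n$ we mean a chain of nonzero finite $L_1$-spaces
$$
P:\qquad P_n\xrightarrow{\ \partial\ }P_{n-1}\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }P_0
$$
with $\partial\partial=0$ and $\|\partial\|\leq3n$. We put $P_j=0$ for $j<0$ and $j>n$, and write $X(P)=P_0/\partial P_1$.

\begin{definition}
A complex $P$ of length $n$ has type $(c,\delta)$ if the following conditions hold.
\begin{itemize}
\item[(C1)] $\dist(y,\partial P_{j+1})\leq c\|\partial y\|$ for all $j\geq1$ and $y\in P_j$.
\item[(C2)] For some finite set $\Gamma$ there is $z\in P_n(\ell_\infty(\Gamma))$ with $\|z\|=1$ and $\|\partial z\|\leq\delta$.
\item[(C3)] Every operator $u:P_1\to\ell_2$ with $u\partial=0$ has the form $u=v\partial$, where $v:P_0\to\ell_2$ and $\|v\|\leq c\|u\|$.
\end{itemize}
\end{definition}

Condition (C1) says that $P$ is exact in positive degrees and that each vector in the range of $\partial$ has a preimage at most $c$ times as long. Condition (C2) prevents the first arrow from having a good left inverse. Condition (C3) will be used only in Section~\ref{open}.

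\begin{lema}\label{cone}
Let $P$ be a complex of length $n$ and type $(c,\delta)$, with $c\geq48$, and let $\e>0$. Then there is a complex of length $n+1$ and type $(4c^2,\delta+\e)$.
\end{lema}

\begin{proof}
Write $X=X(P)$ and let $q:P_0\to X$ be the quotient map. Since $X$ is finite dimensional, $W=X\ptp\ell_2$ is isomorphic to a Hilbert space. Take $T:A\to B$ and $F$ as in Proposition~\ref{gap}, for this $W$ and the given $\e$. As $X$ embeds isometrically into $W$,
\begin{equation}\label{test}
\|f\|\leq48\|Tf\|\qquad(f\in A(X)).
\end{equation}

Let $Q$ be the mapping cone of $T:A(P)\to B(P)$. That is,
$$
Q_j=B(P_j)\oplus_1A(P_{j-1}),\qquad
\partial(b,a)=(\partial b+Ta,\,-\partial a).
$$
For $0\leq j\leq n+1$ these are nonzero finite $L_1$-spaces. The operators $T$ and $\partial$ act on different variables, so they commute, and hence $\partial\partial=0$ in $Q$. The new arrows have norm at most $3n+3$.

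\smallskip
\emph{Verification of} (C1). Let $(b,a)\in Q_j$, with $j\geq1$, and put $\eta=\|\partial(b,a)\|$. We claim that there is $a'\in A(P_j)$ such that
\begin{equation}\label{first}
\|a-\partial a'\|\leq c\eta.
\end{equation}
If $j\geq2$, apply (C1) for $P$ to each value of $a$ and use $\|\partial a\|\leq\eta$. If $j=1$, then $Tqa=q(\partial b+Ta)$, so \eqref{test} gives $\|qa\|\leq48\eta$. Choosing for each value of $a$ a nearest point in $\partial P_1$, we obtain \eqref{first} again.

Now put
$$
(b_1,a_1)=(b,a)+\partial(0,a')=(b+Ta',\,a-\partial a').
$$
This vector has the same image under $\partial$ as $(b,a)$. Therefore
$$
\|\partial b_1\|\leq\eta+\|Ta_1\|\leq(1+3c)\eta.
$$
Applying (C1) for $P$ to each value of $b_1$, we find $b'\in B(P_{j+1})$ with $\|b_1-\partial b'\|\leq c(1+3c)\eta$. It follows that
$$
\|(b,a)-\partial(b',-a')\|=\|b_1-\partial b'\|+\|a_1\|\leq c(2+3c)\eta\leq4c^2\eta.
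$$

\smallskip
\emph{Verification of} (C2). Write $P_n=L_1(\Omega)$ and let $z:\Omega\to\ell_\infty(\Gamma)$ be given by (C2) for $P$. We have $Q_{n+1}=A(P_n)=L_1(V\times\Omega)$. Define
$$
z'(x,\omega)=F(x)\otimes z(\omega)\in\ell_\infty(V\times\Gamma).
$$
The supremum norm is multiplicative on elementary tensors, so $\|z'\|=1$. The image of $z'$ in $Q_n(\ell_\infty(V\times\Gamma))$ is $(TF\otimes z,\,-F\otimes\partial z)$, whose norm is
$$
\|TF\|\,\|z\|+\|F\|\,\|\partial z\|\leq\e+\delta.
$$

\smallskip
\emph{Verification of} (C3). Let $u:Q_1\to\ell_2$ satisfy $u\partial=0$, and write $u(b,a)=u_Bb+u_Aa$. Then $u_B\partial=0$ on $B(P_2)$, and $u_BT=u_A\partial$ on $A(P_1)$.

The space $B(P_1)$ is a weighted $\ell_1$-sum of copies of $P_1$. Applying (C3) for $P$ on each summand gives $v_1:B(P_0)\to\ell_2$ with $v_1\partial=u_B$ and $\|v_1\|\leq c\|u\|$. The operator $u_A-v_1T$ vanishes on $A(\partial P_1)$. Hence
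$$
u_A-v_1T=hq,\qquad h:A(X)\to\ell_2,\qquad\|h\|\leq(1+3c)\|u\|.
$$
The spaces of operators $A(X)\to\ell_2$ and $B(X)\to\ell_2$ are isometrically the duals of $A(W)$ and $B(W)$. By Proposition~\ref{gap}(i) and the Hahn--Banach theorem, $h=v_2T$ for some $v_2:B(X)\to\ell_2$ with $\|v_2\|\leq48\|h\|$.

Put $v=v_1+v_2q$, an operator on $Q_0=B(P_0)$. For $(b,a)\in Q_1$,
$$
v(\partial b+Ta)=u_Bb+v_1Ta+hqa=u(b,a).
$$
Moreover, $\|v\|\leq(145c+48)\|u\|\leq4c^2\|u\|$, because $c\geq48$.
\end{proof}

\begin{teor}\label{main}
For every $n\geq1$ there is a subspace $Y_n$ of $c_0$ whose dual $X_n=Y_n^*$ satisfies
$$
\pd X_n=\fd X_n=\id X_n^*=\sid Y_n=n.
$$
\end{teor}

\begin{proof}
The complex of length $0$ with $P_0=\R$ has type $(48,0)$. Put $\gamma_0=48$ and $\gamma_{j+1}=4\gamma_j^2$. Applying Lemma~\ref{cone} $n$ times with $\e=1/(nk)$, we obtain for each $k\in\N$ a complex $P^k$ of length $n$ and type $(\gamma_n,1/k)$. Observe that $\gamma_n$ does not depend on $k$. Define
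$$
X_n=\Big(\bigoplus_kX(P^k)\Big)_{\ell_1},\qquad
Y_n=\Big(\bigoplus_kX(P^k)^*\Big)_{c_0},
$$
and, for $0\leq j\leq n$,
$$
\mathbf P_j=\Big(\bigoplus_kP_j^k\Big)_{\ell_1},\qquad
\mathbf C^j=\Big(\bigoplus_k(P_j^k)^*\Big)_{c_0}.
$$
Each $\mathbf P_j$ is isometric to $\ell_1$ and each $\mathbf C^j$ to $c_0$.

The arrows of the complexes $P^k$ are uniformly bounded. By (C1) they are also uniformly open onto their ranges, and hence so are their adjoints. Thus the following sequences, whose arrows act coordinatewise, are exact:
\begin{gather}
0\to\mathbf P_n\to\mathbf P_{n-1}\to\cdots\to\mathbf P_0\to X_n\to0,\label{proj}\\
0\to X_n^*\to\mathbf P_0^*\to\cdots\to\mathbf P_{n-1}^*\to\mathbf P_n^*\to0,\label{inj}\\
0\to Y_n\to\mathbf C^0\to\cdots\to\mathbf C^{n-1}\to\mathbf C^n\to0.\label{sepinj}
\end{gather}
Consequently, all four dimensions in the statement are at most $n$.

Suppose that the last surjection in \eqref{inj} or in \eqref{sepinj} has a bounded linear right inverse $S$. Restrict $S$ to the $k$-th summand, compose with the projection onto the $k$-th summand, and take the adjoint. This gives a left inverse $L_k$ of $\partial:P_n^k\to P_{n-1}^k$ with $\|L_k\|\leq\|S\|$. As noted in Section~\ref{graphs}, $L_k$ obeys the same bound on vector valued functions. If $z_k$ is given by (C2), then
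$$
1=\|z_k\|=\|L_k\partial z_k\|\leq\|S\|/k
$$
for every $k$, which is absurd.

Hence the kernel of $\mathbf P_{n-1}^*\to\mathbf P_n^*$ is uncomplemented, so it is not injective. Likewise, the kernel of $\mathbf C^{n-1}\to\mathbf C^n$ is uncomplemented in a separable space, so it is not separably injective. Dimension shifting gives $\id X_n^*\geq n$ and $\sid Y_n\geq n$. The remaining equalities follow from \eqref{rel}.
\end{proof}

\begin{coro}
The pairs $(\fd X,\pd X)$, as $X$ runs over all Banach spaces, are exactly $(\infty,\infty)$ and the pairs $(n,n)$ and $(n,\infty)$ with $n=0,1,2,\dots$
\end{coro}

\begin{proof}
The restriction comes from Lindenstrauss' lifting principle, as in Wodzicki's computation of $\pd L_1$. The principle states that $\Ext^1(K,P)=0$ if $K$ is an $\mathscr L_1$-space and $P$ is complemented in a dual space; see \cite{kp}.

Suppose that $\fd X<m=\pd X<\infty$, and take a projective resolution of length $m$. Dimension shifting in the dual resolution shows that $K=P_{m-1}/\partial P_m$ has injective dual, so $K$ is an $\mathscr L_1$-space. Since $P_m$ is complemented in some $\ell_1(\Gamma)$, the sequence $0\to P_m\to P_{m-1}\to K\to0$ splits. Then $K$ is projective and $\pd X<m$, a contradiction. Thus $\pd X$ is either $\fd X$ or $\infty$.

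With $X_0=\ell_1$, the listed pairs are attained by $\ell_2$, $X_n$ and $X_n\oplus L_1$.
\end{proof}

\begin{remarks}
(a) The space $X(P^k)$ is the projective tensor product of $n$ spaces of the form $B/TA$. Tensor products of resolutions need not be uniformly exact. Here they are, because each graph is chosen after the preceding ones.

\smallskip
(b) Condition (C1) is an $\ell_1$ version of the coboundary expansion of Linial and Meshulam \cite{lm} and Gromov \cite{gro}. Bader and Sauer \cite{bs} obtained inequalities of this kind in low degrees for finite covers of manifolds with Kazhdan fundamental group, which should give another route to the case $n=2$. Our complexes are not required to have bounded degree as $k$ varies, and this is why ordinary expanders suffice for every $n$.
\end{remarks}

\section{Further remarks and open problems}\label{open}

\subsection{Grothendieck's theorem inside $\ell_1$}
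A Banach space satisfies Grothendieck's theorem if every operator from it into $\ell_2$ is absolutely summing. All $\mathscr L_1$-spaces do \cite{lp}. The classical examples outside that class, due to Kislyakov, Pisier and Bourgain, are the quotients of $L_1$ by infinite dimensional reflexive subspaces and by $H^1$; see \cite[Chapter 6]{pis}. For subspaces, Kalton and Pe\l czy\'nski \cite{kp} showed that the property fails for the kernel of any surjection from $\ell_1$ onto a space containing the $\ell_\infty^m$ uniformly. Our resolutions give positive examples.

\begin{prop}
For every $n\geq1$ there is a subspace $K_n$ of $\ell_1$ with $\pd K_n=\fd K_n=n$ such that every operator $K_n\to\ell_2$ extends to $\ell_1$. In particular, $K_n$ satisfies Grothendieck's theorem and is not an $\mathscr L_1$-space.
\end{prop}

\begin{proof}
Take the resolution \eqref{proj} of $X_{n+1}$ and put $K_n=\partial\mathbf P_1\subset\mathbf P_0$. Then
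$$
0\to\mathbf P_{n+1}\to\cdots\to\mathbf P_1\to K_n\to0
$$
is a projective resolution of length $n$. We saw that the adjoint of its first arrow has no bounded linear right inverse. Hence $\id K_n^*=n$, and \eqref{rel} gives $\pd K_n=\fd K_n=n$.

Given $u:K_n\to\ell_2$, apply (C3) to the restriction of $u\partial$ to each $P_1^k$. The resulting operators $P_0^k\to\ell_2$ have norm at most $3(n+1)\gamma_{n+1}\|u\|$. Together they define an extension of $u$ to $\mathbf P_0$. This extension is absolutely summing by Grothendieck's theorem, and so is $u$.
\end{proof}

\subsection{The dimension of an ultrapower}
For ultrapowers, statement (U) is the zero dimensional case of the following formula.

\begin{prop}
For every Banach space $Y$ one has $\sid Y_\U=\id Y^{**}$. In particular, $\sid\,(Y_n)_\U=n$ for every $n\geq1$.
\end{prop}

\begin{proof}
Fix $n\geq0$ and an exact sequence
$$
0\to Y\to I^0\to\cdots\to I^{n-1}\to Z\to0
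$$
in which $I^j=\ell_\infty(\Gamma_j)$. Passing to biduals, we see that $\id Y^{**}\leq n$ if and only if $Z^{**}$ is injective, that is, if and only if $Z$ is an $\mathscr L_\infty$-space.

The ultrapower of the sequence is exact, and the spaces $(I^j)_\U$ are separably injective by (U). Therefore $\sid Y_\U\leq n$ if and only if $Z_\U$ is separably injective. By (U) again, this happens exactly when $Z$ is an $\mathscr L_\infty$-space. The last assertion follows from Theorem~\ref{main}.
\end{proof}

\subsection{Examples of other kinds}
None of the spaces $X_n^*$ is of type $\mathscr L_\infty$, since a dual $\mathscr L_\infty$-space is injective. Our method therefore says nothing about the next question.

\begin{problem}
Is there an $\mathscr L_\infty$-space, or even a $C(K)$-space, whose injective dimension is finite and greater than $1$?
\end{problem}

Also, each $X_n$ is an $\ell_1$-sum of finite dimensional spaces, and so contains a complemented copy of $\ell_1$. We do not know whether this can be avoided.

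\begin{problem}
Can an infinite dimensional reflexive space have finite flat dimension?
\end{problem}

\end{document}
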